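\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\pagestyle{plain}

\title{Real hypersurfaces with extremal Euler characteristic:
the Petrovskii class and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-singular real hypersurface $X\subset\bp^{2m+1}$ of degree $d$
carries a canonical primitive anti-invariant class
$\omega\in H^{2m}(X,\bz)$. We prove that
$\omega^2=(-1)^m(d-\chi(X(\br)))$, and that $\omega$ has product
$\pm2$ with every anti-invariant real vanishing cycle.

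We then study equality in the Petrovskii--Oleinik inequalities.
We construct a real sextic in $\bp^3$ consisting of $43$ spheres.
It attains the upper bound $\chi=86$, and shows that the maximal number
of components of a real sextic is between $43$ and $47$.

As an application of $\omega$, we show that a real quintic with $25$
components, if it exists, is chiral and has no real projective symmetry.
It cannot even be a smoothing of a symmetric quintic with simple
singularities.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

By a real hypersurface we mean the complex zero set
$X\subset\bp^{n+1}$ of a real form of degree $d$, together with the
complex conjugation $\varphi$. It is non-singular unless we say
otherwise, and its dimension $n=2m\ge2$ is even.

Nikulin and Saito \cite{NS} describe moduli of real K3 surfaces with a
non-symplectic involution through the action of $\varphi$ on the
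homology lattice. They deduce that real polarized K3 surfaces are, with
few exceptions, deformations of real double scrolls. The most persistent
exception is the surface with ten spheres. It is the K3 surface which
gives equality on the right in the Petrovskii--Oleinik inequalities
\begin{equation}
2-h^{m,m}(X)\le\chi(X(\br))\le h^{m,m}(X).
\label{PO}
\end{equation}
It also gives the answer in degree $4$, due to Kharlamov \cite{Kh}, to
Hilbert's question on the maximal number of components of a real surface
in $\bp^3$. This paper is about the counterparts of that surface in
other degrees, where the period map is no longer surjective.

For $d\ge5$ Hilbert's question is open. A quintic has at most $25$
components, and a quintic with $25$ would again give equality on the
right in \eqref{PO}. Quintics with $22$ and $23$ components were
constructed by Itenberg and Kharlamov \cite{IK} and by Orevkov \cite{Or}.
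For sextics, the largest number of components known to us from the
literature is $37$, from Viro's series \cite{Vi}. Viro also proved
sharpness in \eqref{PO} for surfaces (see \cite{DK}); as far as we know,
his examples concern the left inequality.

Our first result is valid for all real hypersurfaces of even dimension.
In Sect.~\ref{class} we show that the embedding singles out, besides the
power $h^m$ of the hyperplane class, one more vector $\omega$ of the
middle lattice, and that
$$
\varphi(\omega)=-\omega,\qquad \omega\cdot h^m=0,\qquad
\omega^2=(-1)^m\bigl(d-\chi(X(\br))\bigr).
$$
See Theorem \ref{main}. No assumption on orientability or on the type of
$X(\br)$ is needed. By Theorem \ref{wall}, the vector $\omega/2$ has
product $\pm1$ with every anti-invariant real vanishing cycle, as a Weyl
vector does with simple roots.

The cycle which represents $\omega$ is not new. It consists of the
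imaginary points of $X$ on the real lines through a point, and it was
introduced by Petrovskii \cite{P} in the theory of lacunas; see also
\cite{ABG}. Vassiliev \cite{Va} computed the intersections of its local
analogue with vanishing cycles, and Theorem \ref{wall} should be compared
with his formulae. The formula for $\omega^2$ is an anti-invariant
companion of the formula for the self-intersection of $X(\br)$ used by
Arnol'd \cite{Ar} and generalized by Finashin \cite{Fi}. We have not found
it in the literature, and we know of no earlier use of $\omega$ in
Hilbert's problem.

In Sections \ref{cubics}--\ref{quintics} we consider equality in
\eqref{PO}. The results are as follows.

\medskip\noindent
$d=3$: {\it One of the two bounds is attained in every even dimension.}
For surfaces, the class $\omega$ forbids the other one. See
Sect.~\ref{cubics}.

\medskip\noindent
$d=6$: {\it There is a real sextic surface consisting of $43$ spheres.}
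Thus the maximal Euler characteristic of a real sextic is exactly $86$,
and the maximal number of components lies between $43$ and $47$. See
Sect.~\ref{sextics}. The construction uses tetrahedral symmetry.

\medskip\noindent
$d=5$: {\it A real quintic with $25$ components is not rigidly isotopic
to its mirror image. Neither it nor any of its limits with simple
singularities has a real projective symmetry.} See Sect.~\ref{quintics}.
In particular, no construction which ends with a symmetric surface, as
ours does for $d=6$, can produce such a quintic.

\medskip

We do not decide whether a quintic with $25$ components exists, and we do
not close the gap between $43$ and $47$. Hilbert's question remains open
in both degrees.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Petrovskii class of a real hypersurface}
\label{class}

\subsection{Integral involutions of real hypersurfaces}
\label{standard}

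The facts in this subsection are standard; see \cite{DK}.
The group $L=H^n(X,\bz)$ is a unimodular lattice, which we identify with
$H_n(X,\bz)$. For a module $M$ with an action of $\varphi$, we write
$M^\varphi$ and $M_\varphi$ for the invariant and the anti-invariant
parts. The involution $\varphi$ preserves the orientation of $X$, and
$\varphi(h)=-h$ for the hyperplane class $h$. By the Lefschetz formula,
\begin{equation}
\chi(X(\br))=1-(-1)^m+\operatorname{tr}(\varphi|L).
\label{lef}
\end{equation}

Assume that $X$ is a surface. We write $b_*$ for the total Betti number
over $\bz/2$, and $\chi=\chi(X(\br))$.

\medskip
(A) The lattice $L_\varphi$ has signature
$\bigl(p_g+1,\ (h^{1,1}-\chi)/2\bigr)$. If $\chi=h^{1,1}$, then
$L_\varphi$ is positive definite and $L_\varphi\cap H^{1,1}=\bz h$.

(B) We have $4b_0(X(\br))=b_*(X(\br))+\chi$, and
$b_*(X(\br))=b_*(X)-2a$ for an integer $a\ge0$ (Smith). If $a=0$, then
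$L=L^\varphi\oplus L_\varphi$.

(C) Let $\sigma$ be the signature of $X$. If $a=0$, then
$\chi\equiv\sigma\pmod{16}$ (Rokhlin). If $a=1$, then
$\chi\equiv\sigma\pm2\pmod{16}$ (Gudkov--Krakhnov, Kharlamov).

(D) For $x\in L$ we have
$x\cdot\varphi(x)\equiv x\cdot[X(\br)]\pmod2$ (Arnol'd).

\subsection{The class $\omega$ and its square}

We write $\bp^{n+1}=\bp(V\otimes\bc)$, where $V=\br^{n+2}$ is oriented.
An imaginary point $[u+iv]$, $u,v\in V$, defines the plane
$\gamma=\br u+\br v$, oriented by the basis $(u,v)$. This gives a map from
the set of imaginary points to the Grassmannian $\Gr$ of oriented planes
in $V$. On $\Gr$ we have the tautological bundle $\gamma$ and the
oriented bundle $E=V/\gamma$ of rank $n$. Their pull-backs are denoted by
the same letters.

The conjugation reverses the orientations of $\gamma$ and $E$. Thus
their Euler classes are anti-invariant. Taking real parts identifies
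$\mathcal O(-1)$ with $\gamma$, so that $e(\gamma)=\pm h$ on the set of
imaginary points.

\begin{lemma}
\label{restr}
Let $M$ be a complex manifold of even dimension with an anti-holomorphic
involution $\varphi$. Then the restriction
$$
H^*(M,\bq)_\varphi\to H^*(M\setminus M(\br),\bq)_\varphi
$$
is an isomorphism.
\end{lemma}

\begin{proof}
The involution acts as $-1$ on the normal bundle of $M(\br)$, whose rank
is even. By the Thom isomorphism, it acts trivially on
$H^*(M,M\setminus M(\br);\bq)$. Now take the anti-invariant part of the
exact sequence of the pair.
\end{proof}

We define {\it the Petrovskii class} $\omega=\omega(X)$ as the unique
element of $H^n(X,\bq)_\varphi$ which restricts to $e(E)$ on
$X\setminus X(\br)$.

\begin{theorem}
\label{main}
Let $X\subset\bp^{2m+1}$ be a non-singular real hypersurface of
degree~$d$.

{\rm(1)} The class $\omega$ is locally constant in real families of
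non-singular hypersurfaces. For $g\in GL(V)$ we have
$g^*\omega(gX)=\operatorname{sign}(\det g)\,\omega(X)$.

{\rm(2)} The class $\omega$ belongs to $L_\varphi$, and
$\omega\equiv[X(\br)]+h^m\pmod2$.

{\rm(3)} We have $\omega\cdot h^m=0$ and
\begin{equation}
\omega^2=(-1)^m\bigl(d-\chi(X(\br))\bigr).
\label{square}
\end{equation}
\end{theorem}

\begin{proof}
A real family is locally equivariantly trivial. An element $g$ maps the
oriented plane of a point to the oriented plane of its image, and it
multiplies the orientation of $V$ by the sign of $\det g$. This gives (1).

Let $\widehat X$ be the oriented real blow-up of $X$ along $X(\br)$.
It is a compact manifold whose boundary $S$ is the sphere bundle of the
normal bundle $iTX(\br)$. In a real affine chart, write a point of $X$ as
$u+iv$. The map $v$ vanishes exactly on $X(\br)$, and its differential is
injective on the normal bundle. Hence $v/|v|$ extends smoothly to
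$\widehat X$, and we get an equivariant map $\widehat X\to\Gr$.
A point of $S$ is a point of $X(\br)$ with a tangent direction. It goes
to the plane defined by the corresponding oriented tangent line.

\medskip
{\it Proof of} (2). A vector $p\in V$ gives a section of $E$. By Sard's
theorem, for general $p$ this section is transversal to the zero section
on $\widehat X$ and on $S$. Its zero set $\widehat\Sigma$ is a compact
oriented $n$-manifold with boundary in $S$. The involution $\varphi$
preserves $\widehat\Sigma$ and reverses its orientation, because it
preserves the orientation of $\widehat X$ and reverses that of $E$.
It acts freely on $\partial\widehat\Sigma$. Identifying $x$ with
$\varphi(x)$ on the boundary, we obtain a closed oriented manifold
$\Sigma$ with a map to $X$. The class $[\Sigma]\in L$ is anti-invariant,
and it restricts to $e(E)$ on $X\setminus X(\br)$. Thus
$\omega=[\Sigma]$.

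We may assume that $[p]\notin X$. The projection $\pi:X\to\bp^n$ from
$[p]$ is finite. An imaginary point has a real image if and only if its
plane $\gamma$ contains $p$. Hence the $n$-dimensional semi-algebraic set
$K=\pi^{-1}(\br\bp^n)$ is the union of $X(\br)$ and the image of
$\Sigma$. These two sets meet in dimension less than $n$. The classes
$\pi^*[\br\bp^n]$ and $[X(\br)]+[\Sigma]$ both come from $H_n(K,\bz/2)$.
Both have multiplicity one at a general point of $K$, since $\pi$ is
unramified over a general point of $\br\bp^n$. Therefore they are equal.
Finally, $[\br\bp^n]\equiv h^m\pmod2$ in $\bp^n$, because its
self-intersection is odd.

\medskip
{\it Proof of} (3). We use rational coefficients. Let $Z$ be the
manifold of flags $\ell\subset T\subset V$, where $\ell$ is a line and
$T$ is a hyperplane. Let $W$ be the manifold of flags
$\ell\subset\gamma\subset T$, where $\gamma$ is an oriented plane. Then
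$W\to Z$ is the sphere bundle of the rank $n$ bundle
$\mathcal T=\operatorname{Hom}(\ell,T/\ell)$. The Gauss map
$X(\br)\to Z$ pulls $\mathcal T$ back to the tangent bundle, and $W$ back
to $S$. The composition $S\to W\to\Gr$ is the restriction of
$\widehat X\to\Gr$. Replacing $\Gr$ by the mapping cylinder of
$W\to\Gr$, we get an equivariant multiplicative map
$$
\theta_X:\ H^*(\Gr,W)\to H^*(\widehat X,S)=H^*(X,X(\br))\to H^*(X).
$$

We claim that {\it if $r\in H^{2n}(\Gr,W)$ vanishes in $H^{2n}(\Gr)$,
then}
\begin{equation}
\langle\theta_X(r),[X]\rangle=c(r)\,\chi(X(\br)),
\label{universal}
\end{equation}
{\it where the constant $c(r)$ depends neither on $X$ nor on $d$.}

Indeed, $r$ is the coboundary of a class $\beta\in H^{2n-1}(W)$. Up to a
universal sign, the left side of \eqref{universal} is the value of
$\beta$ on $[S]$. Integrating along the fibres of $W\to Z$, we obtain a
class $\beta'\in H^n(Z,o)$, where $o$ is the rational orientation system
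of $\mathcal T$. The number we want is the value of $\beta'$ on the
twisted fundamental class of $X(\br)$. Now $Z$ is finitely covered by the
manifold of orthonormal $2$-frames in $V$. This is an $S^n$-bundle over
$S^{n+1}$, so its group $H^n$ has dimension at most one. On a fibre,
$\mathcal T$ is the tangent bundle of $S^n$, whose Euler number is $2$.
Hence $H^n(Z,o)$ is generated by $e(\mathcal T)$. Thus $\beta'$ is a
multiple of $e(\mathcal T)$, and the claim follows.

On $W$, the bundle $\gamma$ has the line subbundle $\ell$, and $E$ has
the line quotient $V/T$. So their rational Euler classes vanish on $W$.
They lift to anti-invariant classes $\alpha\in H^2(\Gr,W)$ and
$\eta\in H^n(\Gr,W)$. By Lemma \ref{restr}, we have
$\theta_X(\alpha)=\pm h$ and $\theta_X(\eta)=\omega$.

Since $\gamma\oplus E$ is trivial, the Pontryagin class of $E$ is
$(1+e(\gamma)^2)^{-1}$, and on $\Gr$ we have
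$$
e(E)e(\gamma)=0,\qquad e(E)^2=p_m(E)=(-1)^me(\gamma)^n.
$$
Thus \eqref{universal} applies to $\eta\alpha^m$ and to
$\eta^2-(-1)^m\alpha^n$. We get
$$
\omega\cdot h^m=c_1\chi(X(\br)),\qquad
\omega^2-(-1)^md=c_2\chi(X(\br)),
$$
where $c_1$ and $c_2$ depend only on $n$. To find them, let $X$ be a
hyperplane. A vector $p$ outside it gives a section of $E$ without zeros,
so $\omega=0$. Since $d=\chi(\br\bp^n)=1$, we obtain $c_1=0$ and
$c_2=-(-1)^m$.
\end{proof}

For example, $\omega=0$ for the ellipsoid. For the hyperboloid and for
the quadric surface without real points, $\omega^2=-2$, and $\omega$ is
the difference of the two rulings.

\subsection{The class $\omega$ and real vanishing cycles}

Let $X_t$ be a real pencil which crosses the discriminant transversally
at a hypersurface $X_0$ with a single non-degenerate singular point.
For small $\varepsilon>0$, the real parts of
$X_\pm=X_{\pm\varepsilon}$ differ by a Morse surgery. Since $n$ is even,
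we can choose the sign of $t$ so that
$$
\chi(X_+(\br))=\chi(X_-(\br))+2.
$$
We identify the lattices of $X_+$ and $X_-$ along a half of the circle
$|t|=\varepsilon$. Let $\delta$ be the vanishing cycle. It is defined up
to sign, and $\delta^2=(-1)^m2$.

\begin{theorem}
\label{wall}
The cycle $\delta$ is invariant on $X_+$ and anti-invariant on $X_-$.
For exactly one of its orientations we have
$$
\omega(X_-)=\omega(X_+)+\delta,\qquad
\omega(X_-)\cdot\delta=(-1)^m2.
$$
\end{theorem}

\begin{proof}
Remove a small closed invariant ball around the singular point. What
remains of the $X_t$, $|t|\le\varepsilon$, is a trivial family with a
fibre $M$, and it is equivariantly trivial over the real segment.
The kernel of the restriction $L\otimes\bq\to H^n(M,\bq)$ is $\bq\delta$.
Hence both involutions preserve $\bq\delta$, and they agree on the
quotient. The first statement now follows from \eqref{lef}. It implies
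that $\omega(X_+)\cdot\delta=0$.

The restrictions of $\omega(X_\pm)$ to $M$ are anti-invariant, and they
agree on $M\setminus M(\br)$. By Lemma \ref{restr} they are equal. Thus
$\omega(X_-)=\omega(X_+)+k\delta$. By \eqref{square},
$k^2\delta^2=(-1)^m2$, so $k=\pm1$.
\end{proof}

In particular, once $V$ is oriented, every anti-invariant real vanishing
cycle has a canonical orientation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real cubics with extremal Euler characteristic}
\label{cubics}

For a cubic surface, \eqref{PO} gives $-5\le\chi\le7$. The primitive
lattice is negative definite, so \eqref{square} improves the upper bound
to $\chi=3+\omega^2\le3$. This is the exact bound in the classical list
of real cubic surfaces.

The value $-5$ is attained by the Clebsch surface. This example extends
to all even dimensions, by the use of the well-known symmetric pencil
which contains the Segre cubic.

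\begin{proposition}
The cubic
$x_1^3+\dots+x_{n+2}^3=(x_1+\dots+x_{n+2})^3$, $n=2m$, is non-singular
and has $\chi(X(\br))-1=(-1)^m(h^{m,m}(X)-1)$.
\end{proposition}

\begin{proof}
Put $N=n+2$ and consider $\sum x_i^3=\lambda(\sum x_i)^3$ for
$0\le\lambda\le1$. For $\lambda=0$, the real part is homeomorphic to
$\br\bp^n$. The singular members are given by $\lambda_j=(N-2j)^{-2}$,
$0\le j\le m$. The $j$-th one has $\binom Nj$ singular points
$(\epsilon_1:\dots:\epsilon_N)$, where $j$ coordinates are $-1$ and the
others are $1$.

In the chart $x_i=\epsilon_i+y_i$, $\sum y_i=0$, the equation is
$$
3\sum\epsilon_iy_i^2+\sum y_i^3=(\lambda-\lambda_j)(N-2j)^3.
$$
With respect to the form $\sum\epsilon_iy_i^2$, the hyperplane
$\sum y_i=0$ is orthogonal to the vector $(\epsilon_i)$, whose square is
$N-2j>0$. So the form is non-degenerate on the hyperplane and has $j$
negative squares. When $\lambda$ passes $\lambda_j$, each singular point
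therefore changes $\chi$ by $\chi(S^{n-j})-\chi(S^{j-1})=2(-1)^j$.
For $\lambda=1$ we get
$$
\chi-1=2\sum_{j=0}^m(-1)^j\binom Nj=(-1)^m\binom N{m+1}.
$$
By Griffiths' formula, $h^{m,m}-1$ is the dimension of the degree $m+1$
part of $\bc[x_1,\dots,x_N]/(x_1^2,\dots,x_N^2)$, which is
$\binom N{m+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A real sextic surface consisting of 43 spheres}
\label{sextics}

A sextic surface has $b_*(X)=108$, $h^{1,1}=86$ and $\sigma=-64$.

\begin{theorem}
\label{43}
There exists a non-singular real surface of degree $6$ in $\bp^3$ whose
real part is a union of $43$ spheres.
\end{theorem}

We perturb a union of three ellipsoids, any two of which touch at two
points. The ellipsoids give $13$ components. The perturbation vanishes to
a high order along an arc through each of the six points of tangency, and
each of these points gives five more. Perturbing unions of quadrics and
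imposing symmetry are classical devices; compare \cite{Vi} and \cite{Go}.

\begin{proof}
{\it The three ellipsoids.} In affine coordinates $x,y,z$ we put
$$
\rho=1-x^2-y^2-z^2,\qquad
Q_x=x^2-\rho,\quad Q_y=y^2-\rho,\quad Q_z=z^2-\rho.
$$
Let $G$ be the group of order $24$ generated by permutations of the
coordinates and by changes of two signs.

The ellipsoids $Q_x=0$ and $Q_y=0$ meet along two conics in the planes
$y=\pm x$. They are transversal except at $(0,0,\pm1)$. The six points
of this kind will be called {\it poles}; they form one $G$-orbit. The
three ellipsoids meet transversally at the points
$(\pm\frac12,\pm\frac12,\pm\frac12)$. Thus, outside the poles, their
union has normal crossings in $\br^3$.

Let $\Lambda$ be the set where the two smallest of $|x|,|y|,|z|$ are
equal. Its complement consists of $12$ open cones, the $G$-images of
$\{|x|<y,\ |x|<z\}$. The set $Q_xQ_yQ_z<0$ is the union of $13$ cells.
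One is the convex cell $C_0=\{\rho>\max(x^2,y^2,z^2)\}$, whose closure
contains no pole. The others are the $G$-images of
$$
\{x^2<\rho<\min(y^2,z^2),\ y>0,\ z>0\}.
$$
Each of them lies, together with its open $2$-dimensional faces, in its
own cone.

\medskip
{\it The perturbation.} Put $\kappa=1-3\rho$ and
$$
H=\rho(1+6\kappa+\kappa^2)-4(1+\kappa)xyz.
$$
On the curve $Q_x=Q_y=0$ we have $x^2=y^2=\rho$, $z^2=\kappa$ and
$xyz=\rho\zeta$, where $\zeta=\pm z$ according as $y=\pm x$. Hence, on
this curve,
\begin{equation}
H=\rho\,(1-\zeta)^4.
\label{pade}
\end{equation}
Since $\zeta=1$ implies $\rho=0$, the polynomial $H$ is positive on the
real parts of all six conics, except at the poles. For
$\lambda=(\lambda_0,\dots,\lambda_4)$ we consider the $G$-invariant sextic
$$
F=Q_xQ_yQ_z+\varepsilon\bigl(H+\lambda_0+\lambda_1\rho+\lambda_2\rho^2
+\lambda_3\rho^3+\lambda_4xyz\bigr).
$$
For small $\varepsilon>0$ and $\lambda$ it has no real points at infinity.

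Outside fixed small neighbourhoods of the poles, the surface $F=0$ is an
ordinary smoothing of normal crossings. Near a point of only one
ellipsoid it is a graph over that ellipsoid. Near a point of $k\ge2$
ellipsoids we divide by the positive perturbing polynomial and get an
equation $w_1\cdots w_k=-\varepsilon$, which gives one sheet inside each
negative orthant. So this part of the surface consists of a sphere $S_0$
close to $\partial C_0$, and of a non-empty piece inside each of the $12$
cones.

\medskip
{\it The neighbourhood of a pole.} Near $(0,0,1)$ we use coordinates
$s,t,\xi$, where
$$
x=s+t,\quad y=s-t,\quad u=s^2,\quad v=t^2,\quad \xi=\rho-u-v.
$$
Then $z=\sqrt{1-\xi-3u-3v}$, $xy=u-v$, and
$$
Q_xQ_yQ_z=(1-2\xi-4u-4v)(\xi^2-4uv).
$$
Thus $F$ is analytic in $\xi,u,v,\varepsilon,\lambda$. In a small box,
which does not depend on small $\varepsilon$ and $\lambda$, it is strictly
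convex in $\xi$ and has a minimum in $\xi$ at an analytic point $\xi_*$.
Hence
\begin{equation}
F=A\cdot(\xi-\xi_*)^2+\Phi(u,v),\qquad A>0,
\label{morse}
\end{equation}
where all terms depend analytically on $\varepsilon$ and $\lambda$.
If $\varepsilon=0$ and $uv=0$, then $\xi_*=0$ and $\Phi=0$. So we can write
$$
\Phi(u,0)=\varepsilon\,\psi(u),\qquad
\Phi(0,v)=\varepsilon\,\widetilde\psi(v).
$$
For $\varepsilon=0$, the functions $\psi$ and $\widetilde\psi$ are the
restrictions of the perturbing polynomial to the two conics. By
\eqref{pade},
\begin{align*}
\psi|_{\varepsilon=0}&=u\bigl(1-\sqrt{1-3u}\bigr)^4
+\lambda_0+\lambda_1u+\lambda_2u^2+\lambda_3u^3+\lambda_4u\sqrt{1-3u},\\
\widetilde\psi|_{\varepsilon=0,\,\lambda=0}&=v\bigl(1+\sqrt{1-3v}\bigr)^4.
\end{align*}
The first term of $\psi$ is $\frac{81}{16}u^5+\cdots$. The coefficient of
$u^4$ in $u\sqrt{1-3u}$ is $-\frac{27}{16}\ne0$. Therefore the map which
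sends $\lambda$ to the $4$-jet of $\psi$ at $u=0$ is a local
diffeomorphism, and it sends $0$ to $0$ when $\varepsilon=0$. By the
implicit function theorem, there is $\lambda(\varepsilon)\to0$ for which
this jet vanishes.

We fix a small $\varepsilon>0$ and take $\lambda=\lambda(\varepsilon)$.
Since $\widetilde\psi(0)=\psi(0)=0$, we have throughout the box
$$
\psi(u)=u^5D(u),\qquad \widetilde\psi(v)=v\widetilde D(v),\qquad
D,\ \widetilde D>0.
$$
In the box, $\Lambda$ is given by $st=0$. By \eqref{morse}, the function
$F$ is positive there, except at the point $P$ where $s=t=0$ and
$\xi=\xi_*$. In a smaller neighbourhood of $P$ we have
\begin{equation}
F=A\cdot(\xi-\xi_*)^2+Bt^2+\varepsilon\,\psi(s^2),\qquad A,B>0,
\label{A9}
\end{equation}
because $\partial\Phi/\partial v=\varepsilon\widetilde D(0)>0$ at $P$.
Thus $P$ is a singular point of type $A_9$, isolated in the real surface.
Altogether, the real surface consists of $S_0$, six isolated points, and
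a non-empty compact set inside each cone.

\medskip
{\it The count of components.} By the Weierstrass preparation theorem,
for $\lambda$ near $\lambda(\varepsilon)$ the function $\psi$ is a positive
unit times $u^5+c_4u^4+\dots+c_0$. At $\lambda(\varepsilon)$, the
differential of $\lambda\mapsto(c_0,\dots,c_4)$ differs from that of the
$4$-jet by multiplication by a unit modulo $u^5$. So it is invertible.
Hence an arbitrarily small change of $\lambda$ gives $\psi$ five simple
roots $0<u_1<\dots<u_5$. Then $\psi(s^2)$ is negative on the five
intervals
$$
s^2<u_1,\qquad \sqrt{u_2}<\pm s<\sqrt{u_3},\qquad
\sqrt{u_4}<\pm s<\sqrt{u_5}.
$$
By \eqref{A9}, each of the six isolated points is replaced by five smooth
spheres. The sphere $S_0$ persists, and the rest of the surface stays
inside the cones.

By Sard's theorem, after one more small change of $\lambda_0$ the real
surface is smooth. It is still $G$-invariant. Therefore it consists of
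$31$ spheres and of $12$ copies of a non-empty closed surface $T$, one in
each cone. A small general perturbation makes the complex surface
non-singular and does not change the topology of the real one. By (B),
$$
2\cdot31+12\,b_*(T)\le108,
$$
so $b_*(T)\le3$. Since $T\subset\br^3$ is orientable, it is a sphere.
We get $31+12=43$ spheres.
\end{proof}

\begin{corollary}
For non-singular real sextics in $\bp^3$, the maximal Euler
characteristic is $86$. The maximal number of components is at least
$43$ and at most $47$. It is exactly $43$ among sextics all of whose
components are spheres.
\end{corollary}

\begin{proof}
In view of \eqref{PO} and Theorem \ref{43}, only the bound $47$ needs an
argument, and this is the standard one. By (B) and \eqref{PO}, a sextic
with $48$ or more components would have $(b_*(X(\br)),\chi)=(108,84)$ or
$(106,86)$. Both pairs contradict (C).
\end{proof}

By (A), every real curve on any sextic of this rigid isotopy class is
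homologous to a multiple of $h$. The same holds for all its real
deformations. In particular, the sextic is not a real deformation of a
double covering of a non-singular real cubic surface, since such a cubic
contains a real line. This is the analogue in degree $6$ of the exception
of ten spheres in \cite{NS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: Real quintic surfaces with 25 components}
\label{quintics}

A quintic surface has $b_*(X)=55$, $h^{1,1}=45$, $p_g=4$ and $K_X=h$.

\begin{theorem}
\label{25}
Assume that a non-singular real quintic $X\subset\bp^3$ has $25$
components.

{\rm(1)} The lattice $L_\varphi$ has a unique ordered orthonormal basis
$e_1,\dots,e_5$ such that
$$
h=e_1+e_2+e_3+e_4+e_5,\qquad \omega=4e_1+2e_2-2e_4-4e_5.
$$
Thus $h^\perp\subset L_\varphi$ is the positive definite root lattice
$A_4$, and $\omega$ is the sum of its positive roots.

{\rm(2)} The surface $X$ is not rigidly isotopic to its mirror image.

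{\rm(3)} Let $X_0$ be a real quintic with at most simple singularities
which is a limit of non-singular real quintics with $25$ components (for
example, $X_0=X$). Then no non-trivial real projective transformation
preserves $X_0$.
\end{theorem}

\begin{proof}
(1) By (B) and \eqref{PO}, we have $b_*(X(\br))=55$ and $\chi=45$.
By (A) and (B), the lattice $L_\varphi$ is positive definite, unimodular
and of rank $5$. Hence it is isomorphic to $\bz^5$. The vector $h=K_X$ is
characteristic and has square $5$. So all its coordinates are $\pm1$, and
there is an orthonormal basis with $h=\sum e_i$, unique up to order.

Since $L=L^\varphi\oplus L_\varphi$, the involution is trivial modulo $2$.
By (D), we get $[X(\br)]\equiv h\pmod2$. By Theorem \ref{main},
$\omega=2\sum r_ie_i$, where the $r_i$ are integers and
$$
\sum r_i=0,\qquad \sum r_i^2=(45-5)/4=10.
$$
The only ways to write $10$ as a sum of five squares are $9+1+0+0+0$ and
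$4+4+1+1+0$. The condition $\sum r_i=0$ excludes the first one, and in the
second one it forces the values $2,1,0,-1,-2$. They are distinct, so they
order the basis.

\medskip
(2) Let $F$ be a real equation of $X$. Let $\Omega$ be the contraction of
the volume form of $V$ with the Euler field. For $\ell\in V^*$, the
holomorphic form $\alpha_\ell=\operatorname{Res}(\ell\,\Omega/F)$
satisfies $\varphi^*\alpha_\ell=\overline{\alpha}_\ell$. The class of its
imaginary part is anti-invariant and orthogonal to $h$. It has positive
square if $\ell\ne0$. Thus we get an isomorphism of $4$-dimensional spaces
$$
\Pi_F:V^*\to N(X)=(L_\varphi\cap h^\perp)\otimes\br,\qquad
\ell\mapsto[\operatorname{Im}\alpha_\ell].
$$
For $c\in\br^*$ and $g\in GL(V)$ we have
\begin{equation}
\Pi_{cF}=c^{-1}\Pi_F,\qquad
g^*\Pi_F(\ell)=\det g\cdot\Pi_{F\circ g}(\ell\circ g).
\label{period}
\end{equation}

We orient $N(X)$ by the basis $e_i-e_{i+1}$, $1\le i\le4$, and put
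$\epsilon(X)=\operatorname{sign}\det\Pi_F$. This sign does not depend on
the choice of $F$, because the dimension is even. By Theorem
\ref{main}(1), it is constant under rigid isotopy.

Let $\det g<0$ and $X'=g^{-1}X$. Then $g^*\omega(X)=-\omega(X')$. So $g^*$
maps $e_1,\dots,e_5$ to $e_5',\dots,e_1'$. The permutation $(15)(24)$ is
even, and therefore $g^*:N(X)\to N(X')$ preserves the orientation.
On the other hand, the map $\ell\mapsto\det g\cdot(\ell\circ g)$ has
determinant $(\det g)^5<0$. By \eqref{period}, we get
$\epsilon(X')=-\epsilon(X)$.

\medskip
(3) Take a quintic $X$ with $25$ components sufficiently close to $X_0$.
The lattice generated by the vanishing cycles is negative definite and is
preserved by $\varphi$. Since $L_\varphi$ is positive definite, this
lattice lies in $L^\varphi$. Its orthogonal complement in $L$ is
$H^2(X_0,\bz)$. Hence $H^2(X_0,\bz)_\varphi=L_\varphi$, and $\omega$ is a
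class on $X_0$.

Let $M$ be the non-singular part of $X_0$. The links of simple
singularities are rational homology spheres, so
$H^2(X_0,\bq)=H^2(M,\bq)$. By Lemma \ref{restr}, $\omega$ is the unique
anti-invariant class on $M$ which restricts to $e(E)$ on
$M\setminus M(\br)$. This description does not involve the smoothing.
Consequently, if $g\in GL(V)$ preserves $X_0$, then $g^*$ is an isometry
of $L_\varphi$ with
$$
g^*h=h,\qquad g^*\omega=\operatorname{sign}(\det g)\,\omega.
$$

Let $F_0$ be the equation of $X_0$, and $F_0\circ g=cF_0$. The forms
$\alpha_\ell$ on $M$ extend holomorphically to the minimal resolution.
So $\Pi_{F_0}:V^*\to N(X)$ is defined and is an isomorphism, as before.
By \eqref{period}, it identifies $g^*$ with the map
\begin{equation}
\ell\mapsto c^{-1}\det g\cdot(\ell\circ g),
\label{action}
\end{equation}
whose determinant is $c^{-4}(\det g)^5$.

If $\det g<0$, then $g^*$ is the permutation $(15)(24)$. Its determinant
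on $N(X)$ is $1$, which is a contradiction. If $\det g>0$, then $g^*$
fixes all the $e_i$, by (1). Thus \eqref{action} is the identity, and $g$
is a scalar.
\end{proof}

\end{document}
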